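\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\partial}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\PSS}{\mathit{PSS}}
\newcommand{\cni}{c_{\mathrm{ni}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{Lengths of Reeb chords and spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bro\'ci\'c and Cant showed that the shortest Reeb chord of a closed Legendrian in the boundary of a Liouville domain is no longer than the $n$-invertibility capacity of the domain. We give a short proof of this bound, without the Viterbo restriction map, a K\"unneth theorem, or the symplectic cohomology of a cotangent bundle. The absence of short chords yields a family of Hamiltonians whose spectral invariants converge to a non-negative valuation on symplectic cohomology. This valuation is positive on the PSS classes of degree $n$ and is not decreased by the BV operator, but it vanishes on the unit at small enough slopes.
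\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $n$-invertibility capacity}

Let $(\Omega^{2n},\lambda)$ be a Liouville domain and let $\Lambda\subset\bd\Omega$ be a non-empty closed Legendrian. A \emph{chord} of length $T>0$ is a trajectory $[0,T]\to\bd\Omega$ of the Reeb flow $R_t$ of $\alpha=\lambda|_{\bd\Omega}$ which starts and ends on $\Lambda$. Bro\'ci\'c and Cant \cite{BC26} bounded the length of the shortest chord in terms of the BV algebra structure on symplectic cohomology. The purpose of this note is to reach their bound by a shorter route.

We use the following notation.
\begin{itemize}
\item $W$ is the completion of $\Omega$, with symplectic form $\omega=d\lambda$ and Liouville flow $Z_s$. The continuous function $r:W\to[0,\infty)$ satisfies $r\circ Z_s=e^sr$ and $r|_{\bd\Omega}=1$.
\item A \emph{slope} is a positive number which is not the period of a closed Reeb orbit.
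\item For a slope $c$, the group $\SH_c(\Omega)$ is the Floer cohomology of any Hamiltonian equal to $cr$ outside of a compact set. All free homotopy classes of orbits are included, and coefficients lie in a field $\mathbf{k}$ of characteristic two.
\end{itemize}
These groups carry three standard structures:
\begin{enumerate}
\item maps $\PSS:H^*(W)\to\SH_c(\Omega)$;
\item BV operators $\Delta:\SH_c(\Omega)\to\SH_c(\Omega)$;
\item products $\ast:\SH_{c_1}(\Omega)\otimes\SH_{c_2}(\Omega)\to\SH_{c_1+c_2}(\Omega)$, whenever $c_1$, $c_2$ and $c_1+c_2$ are slopes.
\end{enumerate}

\begin{definition}[{\cite[\S1.1]{BC26}}]\label{def:capacity}
Let $\mathscr{I}_c\subset\SH_c(\Omega)$ be the smallest family of linear subspaces such that, for every $\zeta_2\in\SH_{c_2}(\Omega)$:
\begin{itemize}
\item $\zeta_1\ast\zeta_2\in\mathscr{I}_{c_1+c_2}$ if $\zeta_1\in\PSS(H^n(W))\subset\SH_{c_1}(\Omega)$;\footnote{Allowing $c_2<0$ here would change nothing, since naturality of the product lets one lower the slope of the PSS class and raise that of $\zeta_2$.}
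\item $\Delta(\zeta_1)\ast\zeta_2\in\mathscr{I}_{c_1+c_2}$ if $\zeta_1\in\mathscr{I}_{c_1}$.
\end{itemize}
The \emph{$n$-invertibility capacity} is $\cni(\Omega)=\inf\set{c:\PSS(1)\in\mathscr{I}_c}$.
\end{definition}

The capacity is finite, for instance, if the symplectic cohomology of $W$ vanishes, or if $W$ is the cotangent bundle of a product of spheres \cite[\S1.2]{BC26}. We will prove the main theorem of \cite{BC26}:

\begin{theorem}[Bro\'ci\'c--Cant]\label{thm:main}
If $\cni(\Omega)<\infty$, then every closed Legendrian $\Lambda\subset\bd\Omega$ has a chord of length at most $\cni(\Omega)$.
\end{theorem}

\subsection{Methods of proof}

Let $T(\Lambda)\in(0,\infty]$ be the infimum of the lengths of chords. It is positive because the Reeb field is nowhere tangent to $\Lambda$, and by compactness it is attained when finite. So we must show that $T(\Lambda)\le\cni(\Omega)$.

Given a Riemannian metric on $\Lambda$ and a number $b>0$, set:
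\begin{equation*}
N_b=\set{(q,p,z)\in T^*\Lambda\times\C:\abs{p}\le b\text{ and }\pi\abs{z}^2\le b},
\end{equation*}
with the one-form $\lambda_N=p\,dq+\frac12(x\,dy-y\,dx)$, where $z=x+iy$. An embedding $\iota:N_b\to\Omega$ is \emph{exact} if $\iota^*\lambda-\lambda_N$ is exact. The geometric input is the same as in \cite{BC26}, and its idea goes back to Mohnke \cite{Moh01}. We include a proof in \S\ref{sec:embedding}.

\begin{theorem}\label{thm:embedding}
If $0<b<T(\Lambda)$ then, for some metric on $\Lambda$, there is an exact embedding of $N_b$ into the interior of $\Omega$.
\end{theorem}

The new step is the following.

\begin{theorem}\label{thm:valuation}
Suppose that $N_b$ embeds exactly into the interior of $\Omega$, and let $0<a<b$. Then there are functions $w:\SH_c(\Omega)\to[0,\infty]$, one for each slope $c$, such that:
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item\label{V1} $w(0)=\infty$, and $w(k_1\zeta_1+k_2\zeta_2)\ge\min\set{w(\zeta_1),w(\zeta_2)}$ for $k_i\in\mathbf{k}$;
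\item\label{V2} $w(\zeta_1\ast\zeta_2)\ge w(\zeta_1)+w(\zeta_2)$ and $w(\Delta\zeta)\ge w(\zeta)$;
\item\label{V3} $w(\PSS(\eta))>0$ for all $\eta\in H^n(W)$;
\item\label{V4} $w(\PSS(1))=0$ if $c<a$.
\end{enumerate}
\end{theorem}

We call $w$ a \emph{valuation}, although \ref{V2} consists only of inequalities.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<a<b<T(\Lambda)$, and let $w$ be given by Theorems \ref{thm:embedding} and \ref{thm:valuation}. By \ref{V1}, the classes with $w>0$ form a linear subspace of each $\SH_c(\Omega)$. By \ref{V2}, \ref{V3} and $w\ge0$, these subspaces satisfy both conditions in Definition \ref{def:capacity}. Hence $w>0$ on $\mathscr{I}_c$. Now \ref{V4} shows that $\PSS(1)\notin\mathscr{I}_c$ for $c<a$, so $a\le\cni(\Omega)$. Since $a<T(\Lambda)$ was arbitrary, $T(\Lambda)\le\cni(\Omega)$.
\end{proof}

Informally, $w$ is the spectral invariant of $cF$, where $F$ is the function $\max\set{1,r}$ with a well dug into it inside $N_b$. The well reaches height zero exactly along the \emph{core} $\Lambda\times\set{0}$, and is shaped so that no orbit has negative action. This gives $w\ge0$, while \ref{V1} and \ref{V2} are general properties of spectral invariants. The other two properties have simple geometric reasons.
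\begin{itemize}
\item The core has dimension $n-1$, so a generic $n$-cycle misses it, and $F$ is positive on that cycle. This gives \ref{V3}.
\item On the small Lagrangian $\Lambda\times\set{\pi\abs{z}^2=\sigma}$, the function $cF$ equals $c\sigma/a$, whereas a non-constant holomorphic disk has area at least $\sigma$. For $c<a$ we are below the bubbling threshold, and the Lagrangian bounds the spectral invariant of the unit by $c\sigma/a$. Letting $\sigma\to0$ gives \ref{V4}.
\end{itemize}

\begin{remark}
The argument shows that $b\le\cni(\Omega)$ for any exact embedding of $N_b$ into the interior of $\Omega$. So it applies equally to the embeddings which \cite[\S2.1]{BC26} constructs from positive Legendrian isotopies with pairwise disjoint time slices.
\end{remark}

\subsection{Survey of related results}

\subsubsection{The original proof}

The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{BC26}. After Theorem \ref{thm:embedding}, it has three steps. It constructs a filtered Viterbo restriction map to a subdomain of $N_b$, compatible with the product and the BV operator. It then proves a filtered K\"unneth isomorphism to remove the disk factor. Finally, it uses the comparison with the free loop space of $\Lambda$ to see that the unit in $\SH(T^*\Lambda)$ is non-zero.

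Here two energy estimates, Lemmas \ref{lem:cycle} and \ref{lem:unit}, take the place of all three steps. All Floer theory is done in $W$. We need no products in action windows, and no Floer cylinder has to be confined to $N_b$. No result of \cite{BC26} is used in the proof.

\subsubsection{Origins of the ingredients}

Spectral invariants and their formal properties are due to Viterbo \cite{Vit92} and Schwarz \cite{Sch00}; see \cite{FS07} for the convex case. The profile of our Hamiltonians is the one used to define the restriction map in \cite{Vit99}, and again in \cite{Zho22,BC26}. Lemma \ref{lem:cycle} is a version of the familiar Lusternik--Schnirelmann argument in Floer theory.

Lemma \ref{lem:unit} is a Lagrangian control estimate in the tradition of Polterovich \cite{Pol93} and Chekanov \cite{Che98}, proved with the half-cylinders of Albers \cite{Alb05}. Its closest predecessor is the estimate of Cant and Zhang \cite[Lemma 3]{CZ24} for compactly supported Hamiltonians. We use their method, with non-negativity of the action in place of their hypothesis on the boundary depth.

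Floer theoretic ideals attached to compact sets, and their relation to spectral invariants, are studied for closed manifolds in \cite{DGPZ21,MSV23}. Definition \ref{def:capacity} is related to Shelukhin's string point-invertibility \cite{She22}, which was introduced in order to bound Lagrangian spectral norms.

\subsubsection{Other cases of the chord conjecture}

Mohnke \cite{Moh01} treated subcritical fillings, and Zhou \cite{Zho22} treated fillings with vanishing symplectic cohomology. Guo and Zhou \cite{GZ26} proved the conjecture for $ST^*T^3$ and some other five-manifolds, using a truncated restriction map and string topology. Shelukhin \cite{She26} gave a short proof for a large class of contact manifolds which admit a positive loop of contactomorphisms; this class does not include $ST^*T^n$ for $n\ge2$. None of these works gives the bound by $\cni(\Omega)$.

\section{Proofs}

This section is arranged as follows:
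\begin{itemize}
\item \S\ref{sec:embedding} constructs the exact embedding;
\item \S\ref{sec:spectral} recalls spectral invariants;
\item \S\ref{sec:cycle} and \S\ref{sec:unit} contain the two energy estimates;
\item \S\ref{sec:valuation} constructs the valuation.
\end{itemize}

\subsection{Exact embeddings from the absence of chords}\label{sec:embedding}

We prove Theorem \ref{thm:embedding}. By the strict Legendrian neighbourhood theorem \cite[Theorem 6.2.2]{Gei08}, a neighbourhood of $\Lambda$ in $(\bd\Omega,\alpha)$ is identified with a neighbourhood of the zero section in $(T^*\Lambda\times\R,\,dt+p\,dq)$, preserving the contact forms. Setting $t=0$ gives a map $\phi:\set{\abs{p}\le\epsilon}\to\bd\Omega$ which extends the inclusion of $\Lambda$ and satisfies $\phi^*\alpha=p\,dq$.

Fix $T$ with $b<T<T(\Lambda)$, and let $\Phi(q,p,t)=R_t(\phi(q,p))$ for $t\in[0,T]$. Then $\Phi^*\alpha=dt+p\,dq$, so $\Phi$ is an immersion. It is injective on $\set{p=0}$, because there is no chord of length at most $T$. After shrinking $\epsilon$, it is therefore an embedding. Consequently:
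\begin{equation*}
(q,p,r,t)\mapsto Z_{\log r}\big(\Phi(q,p/r,t)\big),\qquad 0<r<1,\quad 0<t<T,\quad\abs{p}\le\epsilon r,
\end{equation*}
is an embedding into the interior of $\Omega$, and it pulls $\lambda$ back to $p\,dq+r\,dt$.

The rectangle $(0,1)\times(0,T)$ has area $T>b$ for the form $dr\wedge dt$, so the closed disk of area $b$ embeds symplectically into it. The image lies in $\set{r\ge r_0}$ for some $r_0>0$. We obtain an embedding of $\set{\abs{p}\le\epsilon r_0}\times\set{\pi\abs{z}^2\le b}$. On this set $\lambda-\lambda_N$ is the pullback of a closed one-form on the disk, and so is exact. Rescaling the metric turns $\epsilon r_0$ into $b$.\hfill$\square$

\subsection{Spectral invariants}\label{sec:spectral}

\subsubsection{Conventions}

A Hamiltonian is \emph{admissible} if it equals $cr$ outside of a compact set, for some slope $c$. We use the conventions:
\begin{equation*}
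\omega(\,\cdot\,,X_H)=dH,\qquad A_H(\gamma)=\int_0^1H_t(\gamma(t))\,dt-\int\gamma^*\lambda.
\end{equation*}
Fix a compatible almost complex structure $J$ which is of contact type at infinity. Fix also a smooth non-increasing function $\chi$ with $\chi(s)=1$ for $s\le0$ and $\chi(s)=0$ for $s\ge1$. A solution of Floer's equation:
\begin{equation}\label{eq:floer}
\bd_su+J(\bd_tu-X_{H_{s,t}}(u))=0
\end{equation}
on $[s_0,s_1]\times\R/\Z$ has energy:
\begin{equation}\label{eq:energy}
0\le E(u)=A_{H_{s_0}}(u(s_0))-A_{H_{s_1}}(u(s_1))+\int(\bd_sH_{s,t})(u)\,ds\,dt.
\end{equation}
Inputs are placed at $s=+\infty$ and outputs at $s=-\infty$.

We assume the basic analysis of Floer's equation, which is already needed to define the objects in Theorem \ref{thm:main}, together with its counterpart for a closed Lagrangian boundary condition; see \cite{FHS95,MS12,Sei08,Rit13,Abo15,BC25}. Specifically, we use the following.
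\begin{itemize}
\item The maximum principle confines the solutions considered below to a compact set.
\item Solutions of bounded energy subconverge up to breaking and bubbling, and a bubble absorbs at least its area in energy. There are no sphere bubbles, since $\omega$ is exact.
\item Generic small Hamiltonian perturbations make orbits non-degenerate and moduli spaces regular, and then the usual gluing theorem holds.
\item The maps $\PSS$, $\Delta$ and $\ast$ on $\SH_c(\Omega)$ may be computed with any admissible Hamiltonians of the right slopes.
\end{itemize}
Perturbations are supported in a fixed compact subset of $W$, are independent of $s$ on the cylindrical ends, and are mostly omitted from the notation. We write $o(1)$ for a quantity which tends to zero with their $C^\infty$ size, uniformly over all solutions. They change each energy identity by $o(1)$.

\subsubsection{Definition and formal properties}

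For a generic admissible $H$ of slope $c$ and a class $\zeta\in\SH_c(\Omega)$, define:
\begin{equation*}
\ell(\zeta;H)=\max_{[\xi]=\zeta}\ \min\set{A_H(\gamma):\gamma\text{ appears in }\xi},
\end{equation*}
where $\xi$ ranges over cycles in $\CF(H)$, and $\min\emptyset=\infty$. If $K$ has the same slope, then \eqref{eq:energy} applied to the continuation $\chi(s)K+(1-\chi(s))H$ gives:
\begin{equation}\label{eq:lipschitz}
\ell(\zeta;K)\ge\ell(\zeta;H)+\min(K-H).
\end{equation}
So $\ell$ extends by continuity to all admissible Hamiltonians, and \eqref{eq:lipschitz} still holds. In particular, $\ell$ is monotone in $H$.

\begin{lemma}\label{lem:formal}
Let $F$ be an autonomous Hamiltonian equal to $r$ outside of a compact set. The functions $\zeta\in\SH_c(\Omega)\mapsto\ell(\zeta;cF)$ satisfy \ref{V1} and \ref{V2}. If every one-periodic orbit of $cF$ has non-negative action, then:
\begin{equation}\label{eq:generators}
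A(\gamma)\ge-o(1)\text{ for every generator $\gamma$ of the perturbed complex,}
\end{equation}
and hence $\ell(\,\cdot\,;cF)\ge0$.
\end{lemma}

\begin{proof}
Property \ref{V1} is immediate from the definition.

To compute the product, choose a closed one-form $\mathfrak{b}$ on the pair-of-pants which equals $c_1dt$ and $c_2dt$ on the input ends and $(c_1+c_2)dt$ on the output end. Count the solutions of $(du-X_F\otimes\mathfrak{b})^{0,1}=0$. Their energy is the integral of $d(u^*\lambda-F(u)\mathfrak{b})$, so Stokes' theorem gives:
\begin{equation*}
0\le E(u)=A(\gamma_{\mathrm{out}})-A(\gamma_1)-A(\gamma_2)+o(1).
\end{equation*}

To compute $\Delta$, write the perturbed Hamiltonian as $cF+D_t$. Count the pairs $(\tau,u)$, where $\tau\in\R/\Z$ and $u$ solves \eqref{eq:floer} for:
\begin{equation*}
H_{s,t}=cF+\chi(s)D_{t-\tau}+(1-\chi(s))D_t,
\end{equation*}
with output $\gamma_{\mathrm{out}}(t-\tau)$. Rotating an orbit together with its Hamiltonian preserves the action, so \eqref{eq:energy} gives $A(\gamma_{\mathrm{out}})\ge A(\gamma_{\mathrm{in}})-o(1)$. Letting the perturbations tend to zero in these two estimates proves \ref{V2}.

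Finally, the perturbed orbits lie in a fixed compact set, because $c$ is not a Reeb period. By the Arzel\`a--Ascoli theorem they subconverge to orbits of $cF$ as the perturbation tends to zero. This proves \eqref{eq:generators}.
\end{proof}

\subsection{A lower bound for PSS classes}\label{sec:cycle}

Let $f:C\to W$ be a smooth proper map from a manifold without boundary, Poincar\'e dual to a class $\eta$ modulo $2$. The class $\PSS(\eta)$ is represented in $\CF(H)$ by counting solutions of \eqref{eq:floer} for $\chi(s)H$ on $\R\times\R/\Z$. These are holomorphic for $s\ge1$ and extend over the point $s=+\infty$, where they are constrained by $f$. The class $\PSS(1)$ corresponds to $f=\mathrm{id}$, that is, to no constraint.

\begin{lemma}\label{lem:cycle}
If $H\ge0$ is autonomous and admissible, and $H>0$ on $f(C)$, then $\ell(\PSS(\eta);H)>0$.
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of perturbations tending to zero. For each one, the PSS cycle contains an orbit $\gamma_\nu$ with $A(\gamma_\nu)\le o(1)$. Let $u_\nu$ be a solution with output $\gamma_\nu$. By \eqref{eq:energy}:
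\begin{equation*}
E(u_\nu)+\int\abs{\chi'(s)}H(u_\nu)\,ds\,dt=A(\gamma_\nu)+o(1)\le o(1).
\end{equation*}
Both terms on the left are non-negative, so both tend to zero. A subsequence of $u_\nu$ converges on compact subsets of the plane $(\R\times\R/\Z)\cup\set{+\infty}$ to an unperturbed solution $u$ of zero energy. Then $\bd_su=0$, so $u$ is constant, with value $u(+\infty)$ in the closed set $f(C)$. The second term on the left therefore tends to $H(u(+\infty))>0$, a contradiction.
\end{proof}

\subsection{An upper bound for the unit}\label{sec:unit}

\begin{lemma}\label{lem:unit}
Let $L\subset W$ be a closed Lagrangian such that the periods of $\lambda|_L$ lie in $\sigma\Z$, where $\sigma>0$. Let $H\ge0$ be autonomous and admissible, and suppose that all its one-periodic orbits have non-negative action. If $m=\max_LH$ is less than $\sigma$, then $\ell(\PSS(1);H)\le m$.
\end{lemma}

\begin{proof}
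Fix $\mathit{pt}\in L$. We consider maps $u:[0,\infty)\times\R/\Z\to W$ such that:
\begin{equation}\label{eq:boundary}
u(0,t)\in L,\qquad u(0,0)=\mathit{pt},\qquad\int u(0,\cdot)^*\lambda=0.
\end{equation}
The last condition depends only on the homotopy class of the boundary loop in $L$, so it is preserved by breaking and gluing. By Stokes' theorem, a non-constant holomorphic disk with boundary on $L$ has area at least $\sigma$. So no bubbling occurs while the energy stays uniformly below $\sigma$.

First consider finite energy solutions of \eqref{eq:floer} for $H$ which satisfy \eqref{eq:boundary} and are asymptotic to an orbit $\gamma$. By \eqref{eq:energy}:
\begin{equation}\label{eq:half}
0\le E(u)\le m-A(\gamma)+o(1).
\end{equation}
By \eqref{eq:generators}, the energy is at most $m+o(1)$, which is less than $\sigma$ for small perturbations. So there is no bubbling, whichever generator $\gamma$ we take. Counting the rigid solutions modulo $2$ defines a linear map $\mathfrak{e}:\CF(H)\to\mathbf{k}$. The ends of the one-dimensional moduli spaces show that $\mathfrak{e}\circ d=0$.

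Next we show that $\mathfrak{e}(\PSS(1))=1$. Consider pairs $(S,u)$, where $S\in[-1,\infty)$ and $u$ is a finite energy solution of \eqref{eq:floer} for $\chi(s-S)H$ satisfying \eqref{eq:boundary}. Such a map extends over $s=+\infty$ to a disk. Since $H\ge0$ and $\chi'\le0$, the identity \eqref{eq:energy} gives $E(u)\le m+o(1)<\sigma$. Again there is no bubbling, so the one-dimensional part of this moduli space is compact except as $S\to\infty$.
\begin{itemize}
\item Its ends at $S=\infty$ are the pairs consisting of a rigid PSS plane and a rigid half-cylinder with the same asymptotic orbit. Their number is $\mathfrak{e}(\PSS(1))$.
\item At $S=-1$, where we use no perturbation, $u$ is a holomorphic disk of zero area, and hence is the constant disk at $\mathit{pt}$. This solution is regular and rigid, because $\bar\bd$ on the trivial bundle pair $(\C^n,\R^n)$ is onto and its kernel consists of the constants.
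\end{itemize}
Hence $\mathfrak{e}(\PSS(1))=1$.

It follows that every cycle representing $\PSS(1)$ contains an orbit $\gamma$ with $\mathfrak{e}(\gamma)\ne0$. For this orbit, \eqref{eq:half} gives $A(\gamma)\le m+o(1)$. Letting the perturbations tend to zero proves the lemma.
\end{proof}

\subsection{Construction of the valuation}\label{sec:valuation}

We prove Theorem \ref{thm:valuation}. Identify $N=N_b$ with its image in the interior of $\Omega$.

\subsubsection{The Hamiltonians}

Choose smooth functions $h$ and $g$ on $[0,\infty)$ such that:
\begin{itemize}
\item $h$ is concave, $h(\rho)=\rho/a$ near $0$, and $h=1$ near $[b,\infty)$;
\item $g$ is convex, $g=1$ near $[0,\max_Nr]$, and $g(r)=r$ for large $r$.
\end{itemize}
Since $a<b$ and $\max_Nr<1$, we can obtain them by rounding the corners of $\min\set{\rho/a,1}$ and $\max\set{1,r}$. Concavity and convexity give:
\begin{equation}\label{eq:intercepts}
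0\le\rho h'(\rho)\le h(\rho)\le1,\qquad rg'(r)\le g(r).
\end{equation}
For $\sigma\ge0$, let $\rho_\sigma=(\abs{p}^2+\pi^2\abs{z}^4+\sigma^4)^{1/2}$ on $N$. For $\sigma>0$, define:
\begin{equation*}
F_\sigma=\begin{cases}h(\rho_\sigma)&\text{on }N,\\ g(r)&\text{on }W\setminus N,\end{cases}
\qquad\qquad
G=\begin{cases}h(\rho_0)^2&\text{on }N,\\ g(r)&\text{on }W\setminus N.\end{cases}
\end{equation*}
All of these formulas equal $1$ near $\bd N$, and $G=\rho_0^2/a^2$ near the core. So $F_\sigma$ and $G$ are smooth. Moreover $F_\sigma$ is non-decreasing in $\sigma$, we have $0\le G\le F_\sigma$, and $G$ vanishes only on the core.

\begin{lemma}\label{lem:actions}
For all $c,\sigma>0$, every one-periodic orbit of $cF_\sigma$ has non-negative action.
\end{lemma}

\begin{proof}
An orbit lies either in $N$ or in its complement, because $F_\sigma$ is constant near $\bd N$. In the complement, its action is $c(g(r)-rg'(r))\ge0$.

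In $N$, exactness lets us compute the action with $\lambda_N$. The Liouville field of $\lambda_N$ is $V=p\,\bd_p+\frac12(x\,\bd_x+y\,\bd_y)$, and $d\rho_\sigma(V)=\rho_0^2/\rho_\sigma\le\rho_\sigma$. By \eqref{eq:intercepts}:
\begin{equation*}
\lambda_N(X_{F_\sigma})=dF_\sigma(V)\le h'(\rho_\sigma)\rho_\sigma\le F_\sigma.
\end{equation*}
So the action, which is the integral of $c(F_\sigma-\lambda_N(X_{F_\sigma}))$, is non-negative.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:valuation}}

For $\zeta\in\SH_c(\Omega)$, define:
\begin{equation*}
w(\zeta)=\lim_{\sigma\to0^+}\ell(\zeta;cF_\sigma).
\end{equation*}
The limit exists by monotonicity. By Lemmas \ref{lem:formal} and \ref{lem:actions}, it is non-negative and satisfies \ref{V1} and \ref{V2}.

We turn to \ref{V3}. By Thom's theorem \cite{Tho54} that every homology class modulo $2$ is the image of the fundamental class of a manifold, applied to the pair $(\Omega,\bd\Omega)$, the space $H^n(W)$ is spanned by classes $\eta$ dual to proper maps $f:C\to W$ with $\dim C=n$. By \ref{V1} it suffices to treat these. The core is compact of dimension $n-1$, and $n+(n-1)<2n$, so after a small perturbation $f$ misses the core. Then $G>0$ on $f(C)$. Monotonicity and Lemma \ref{lem:cycle} give:
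\begin{equation*}
w(\PSS(\eta))\ge\ell(\PSS(\eta);cG)>0.
\end{equation*}

For \ref{V4}, let $c<a$, and consider the closed Lagrangian:
\begin{equation*}
L_\sigma=\set{p=0\text{ and }\pi\abs{z}^2=\sigma}\subset N.
\end{equation*}
By exactness, the periods of $\lambda$ on $L_\sigma$ are those of $\lambda_N$, so they lie in $\sigma\Z$. For all small $\sigma$, on $L_\sigma$ we have:
\begin{equation*}
cF_\sigma=\frac{c}{a}\,\sigma\sqrt{1+\sigma^2}<\sigma.
\end{equation*}
Lemmas \ref{lem:unit} and \ref{lem:actions} give $\ell(\PSS(1);cF_\sigma)<\sigma$. Letting $\sigma\to0$ yields $w(\PSS(1))=0$. This proves Theorem \ref{thm:valuation}, and with it Theorem \ref{thm:main}.\hfill$\square$

\end{document}
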